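\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsfonts}
\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\newcommand{\cF}{{\mathcal F}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\bbN}{{\mathbb N}}
\newcommand{\bbR}{{\mathbb R}}
\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\bbI}{{\mathbb I}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\jp}[1]{\langle #1\rangle}

\begin{document}
\title[Berry-Esseen estimate for nonconventional sums]{A short proof of a
Berry-Esseen type estimate for nonconventional sums}
\author{Claude}
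\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 60F05 Secondary: 60G42}
\keywords{central limit theorem, Berry-Esseen theorem, mixing, nonconventional
sums, Doob martingale.}

\begin{abstract}\noindent
We give a short proof of the Berry-Esseen type theorem of Hafouta and Kifer for
the sums $S_N=\sum_{n=1}^NF(X(n),X(2n),\dots,X(\ell n))$, where $X$ is a
polynomially mixing vector process and $F$ is a locally H\"older function of
polynomial growth. We expand $S_N$ in its own Doob martingale and then expand
the quadratic variation of this martingale in the same way. Under slightly
weaker assumptions this gives the rate $N^{-1/5}$, where the original exponent
is at most $1/10$. The same estimates yield their criterion for positivity of
the limiting variance. The only limit theorem used is the Heyde-Brown
inequality for martingales.
\end{abstract}
\maketitle

\section{Introduction}\label{sec1}

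For a normalized sum of $N$ independent identically distributed (i.i.d.) random
variables with three moments, the Berry-Esseen theorem bounds the uniform
distance to the normal law by a multiple of $N^{-1/2}$. This paper concerns the
corresponding question for the nonconventional sums
\begin{equation}\label{1.1}
S_N=\sum_{n=1}^NY_n,\qquad Y_n=F(X(n),X(2n),\dots,X(\ell n)),
\end{equation}
which are named after the ergodic averages of \cite{Fur}. The sequence $Y_n$ is
in general neither stationary nor mixing, even for i.i.d. $X(n)$, because $Y_n$
and $Y_{2n}$ share arguments. Central limit theorems for such sums are due to
Kifer \cite{Ki} and to Kifer and Varadhan \cite{KV}.

In the setup of \cite{KV}, Hafouta and Kifer \cite{HK} obtained a polynomial
rate of convergence. They split $F$ into $\ell$ parts, truncate the dependence
at a range growing with $N$ and approximate the result by a martingale. Its
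quadratic variation is then estimated by means of moment inequalities and
blocks of length $\sqrt N$. Later, nearly optimal rates were obtained by Stein's
method under $\phi$-mixing (\cite{Ha} and Chapter 1 of \cite{Book}) and, in a
Wasserstein metric, under functional correlation bounds \cite{HL}. The setup of
\cite{KV} also admits processes which are only $\alpha$-mixing, and in this
generality we know of no proof other than that of \cite{HK}.

We show that the splitting, the martingale approximation, the moment
inequalities and the blocks can all be omitted. Let $\Delta_t$ be the difference
of the conditional expectations given the past up to times $t$ and $t-1$. Then
$S_N-ES_N=\sum_t\Delta_tS_N$ is exactly a sum of martingale differences, and by
the inequality of Heyde and Brown \cite{HB} the main task is to bound the
variance of $Q=\sum_t(\Delta_tS_N)^2$. This variance equals
$\sum_t\|\Delta_tQ\|_2^2$, and a product rule expresses $\Delta_tQ$ through
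$\Delta_tY_n$ and $\Delta_t(Y_nY_{n'})$. These are small unless $t$ is near one
of the times involved, and a count of indices gives $\Var Q=O(N)$.

Several ingredients are borrowed. The projections $\Delta_t$ go back to Gordin
\cite{Go} and Hannan \cite{Han}. The rate $N^{-1/5}$ was derived from the
variance of a quadratic variation by Mourrat \cite{Mo1} in another problem, and
taking differences twice is in the spirit of Chatterjee's second order
Poincar\'e inequalities \cite{Ch}. Our Lemma \ref{lem3.2} is a version of
Corollary 3.6 of \cite{KV}, proved here by writing Kolmogorov's chaining as a
series. Lemma \ref{lem3.3}(ii) is the decoupling estimate of \cite{KV} and
\cite{HK}. Sorting covariances along the lines $in-jn'=u$ comes from \cite{KV},
and comparing the last stretch of the sum with independent copies comes from
\cite{HK}. No result of these two papers is used without proof.

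The results are stated in Section \ref{sec2}. Section \ref{sec3} contains all
the estimates which use mixing. The limiting variance is treated in Section
\ref{sec4} and the rate of convergence in Section \ref{sec5}. Section
\ref{sec6} comments on the scope of the argument.

\section{Preliminaries and main results}\label{sec2}

\subsection{Setup and assumptions}

We work in the setup of \cite{HK}. Let $X(n)$, $n\geq0$, be $\bbR^\wp$-valued
random vectors on $(\Omega,\cF,P)$ such that $X(n)$ has a law $\mu$ independent
of $n$ and $(X(n),X(n'))$ has a law $\mu_{n-n'}$ depending only on $n-n'$. Let
$\cF_{s,t}\subset\cF$, $-\infty\leq s\leq t\leq\infty$, be $\sigma$-algebras
which increase with the interval $[s,t]$. Put
\[
\varpi_{q,p}(\cG,\cH)=\sup\{\|E(g|\cG)-Eg\|_p:\ g\text{ is
$\cH$-measurable},\ \|g\|_q\leq1\},
\]
and, with $X_j(n)=E(X(n)|\cF_{n-j,n+j})$,
\[
\varpi_{q,p}(j)=\sup_{t\geq0}\varpi_{q,p}(\cF_{-\infty,t},\cF_{t+j,\infty}),
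\qquad\beta(q,j)=\sup_{n\geq0}\|X(n)-X_j(n)\|_q.
\]
Write $\jp x=1+|x|$. The function $F:(\bbR^\wp)^\ell\to\bbR$ satisfies, for some
$K,\iota>0$ and $\kappa\in(0,1]$,
\begin{equation}\label{2.1}
|F(x)|\leq K\jp x^\iota,\qquad
|F(x)-F(y)|\leq K(\jp x+\jp y)^\iota|x-y|^\kappa,
\end{equation}
and it is centered, $\int F\,d\mu^{\otimes\ell}=0$. Up to the value of $K$,
(\ref{2.1}) is condition (2.5) of \cite{HK}. We define $Y_n$ and $S_N$ by
(\ref{1.1}) and set $\xi_N=N^{-1/2}S_N$.

\begin{assumption}\label{ass}
There are $p,q\in[1,\infty)$, $b\geq2$ and $\delta,m>0$ such that
\begin{equation}\label{2.2}
\delta<\kappa-\frac{(\ell-1)\wp}p,\qquad
\frac1b\geq\frac1p+\frac{\iota+2}m+\frac\delta q,
\end{equation}
$\gamma=\|X(0)\|_\theta<\infty$ for $\theta=\max(m,bq\iota)$, and
\begin{equation}\label{2.3}
\Theta=\sum_{j\geq1}j\big(\varpi_{q,p}(j)+\beta(q,j)^\delta\big)<\infty.
\end{equation}
\end{assumption}

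Assumption 2.1 of \cite{HK} has the weights $j^\alpha$ and $j^\lambda$ on the
two terms of (\ref{2.3}), so it implies ours whenever $\alpha,\lambda\geq1$. The
letter $C$ denotes constants which depend only on the fixed data
$\ell,\wp,K,\iota,\kappa,\gamma$, on the parameters $p,q,b,\delta,m$ and on an
upper bound for $\Theta$.

\subsection{Statement of main results}

Let $X^{(1)},\dots,X^{(\ell)}$ be independent copies of the process $X$ and put
\[
Z_n=F(X^{(1)}(n),X^{(2)}(2n),\dots,X^{(\ell)}(\ell n)),\qquad
\Sigma_N=\sum_{n=1}^NZ_n.
\]

\begin{theorem}\label{thmV}
Under Assumption \ref{ass} there are $\sigma,s\in[0,C]$ such that for all $N$,
\begin{equation}\label{2.4}
|ES_N|\leq C,\qquad|\Var S_N-N\sigma^2|\leq C,\qquad
|\Var\Sigma_N-Ns^2|\leq C.
\end{equation}
In particular, $\sigma^2=\lim E\xi_N^2$. Moreover,
$s/(4\ell)\leq\sigma\leq4\ell s$, and the following are equivalent: $\sigma=0$;
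$s=0$; $\Var\Sigma_N$ is bounded; $Z_n=V_{n+1}-V_n$, $n\geq0$, for a square
integrable process $V_n$ which is stationary in the wide sense.
\end{theorem}

This contains Theorem 2.3 of \cite{HK}, and when $\sigma=0$ it gives
$\Var\xi_N\leq C/N$ without the factor $\ln^2N$ appearing there. Our main
result is the next one. In it $d_K$ is the supremum distance between
distribution functions and $\cL(\xi)$ is the law of $\xi$.

\begin{theorem}\label{thmBE}
Let Assumption \ref{ass} hold with $b\geq4$ and let $\sigma>0$. Then for all
$N\geq1$,
\[
d_K(\cL(\xi_N),\cN(0,\sigma^2))\leq C\sigma^{-4/5}N^{-1/5}.
\]
\end{theorem}

Theorem 2.4 of \cite{HK} assumes $b\geq4$ and $\alpha,\lambda>1$, and its bound
is
\[
C(1+\sigma^{-1})\max(\sigma^{-4/3},\sigma^{-4/5})N^{-\zeta},\qquad
\zeta=\tfrac1{10}\min\big(\alpha-1,\lambda-1,\tfrac\lambda{\lambda+8}\big).
\]
There $N^{-\zeta}$ becomes $N^{-1/10}\ln N$ (for $N\geq2$) if $\varpi_{q,p}$ and
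$\beta$ decay exponentially. Theorem \ref{thmBE} implies both assertions,
including their dependence on $\sigma$.

\section{Auxiliary estimates}\label{sec3}

Put $A_n=\{n,2n,\dots,\ell n\}$, $d_n(t)=\dist(t,A_n)$ and
$\rho(n,n')=\dist(A_n,A_{n'})$. The following count will be used repeatedly:
for each $r\geq0$,
\begin{equation}\label{count}
\begin{gathered}
\#\{t:d_n(t)=r\}\leq2\ell,\qquad\#\{n:d_n(t)=r\}\leq2\ell,\\
\#\{n':\rho(n,n')=r\}\leq2\ell^2.
\end{gathered}
\end{equation}
For real $r\geq0$ let $\tau(r)$ be the smallest among $1$ and the numbers
$\varpi_{q,p}(j)+\beta(q,j)^\delta$ with $1\leq j\leq r/3$. Then $\tau$ is
nonincreasing and, by (\ref{2.3}),
\begin{equation}\label{tau}
\sum_{r=0}^\infty(r+1)\tau(r/c)\leq C\quad\text{for }1\leq c\leq4\ell^2.
\end{equation}

We treat $Y_n$ and $Y_nY_{n'}$ together. Let $k=1$ and $A=A_n$ in the first
case, and let $k=2$ and $A=A_n\cup A_{n'}$ in the second. In either case the
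random variable has the form $H(X(A))$, where $X(A)=(X(a))_{a\in A}$ and $H$ is
a product of $k$ copies of $F$. Call a random vector $U=(U_a)$ \emph{admissible}
if $\|U_a\|_\theta\leq\gamma$ for all $a$. Both $X(A)$ and $X_j(A)$ are
admissible. By (\ref{2.1}), $|H(x)|\leq C\jp x^{k\iota}$ and
$|H(x)-H(y)|\leq C(\jp x+\jp y)^{k\iota+1}|x-y|^\delta$. So H\"older's
inequality and (\ref{2.2}) give, for admissible $U$ and $U'$,
\begin{equation}\label{hol}
\|H(U)\|_{b/k}\leq C,\qquad
\|H(U)-H(U')\|_{b/k}\leq C\max_a\|U_a-U'_a\|_q^\delta.
\end{equation}

In the next two lemmas $A$ is divided into two parts, one of which may be empty,
and we write $H=H(x,y)$ accordingly.

\begin{lemma}\label{lem3.1}
There is a countable expansion $H(x,y)=\sum_if_i(x)g_i(y)$ into Borel functions
such that
\[
\sum_i|f_i(x)|\leq C\jp x^{k(\iota+1)},\qquad|g_i(y)|\leq c_i\jp y^{k\iota},
\qquad\sum_ic_i^p\leq C.
\]
\end{lemma}

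\begin{proof}
The product of two expansions for $k=1$ is an expansion for $k=2$, so let $H=F$.
If $x$ or $y$ is empty, one term suffices. Otherwise $x\in\bbR^e$ with
$e\leq(\ell-1)\wp<p(\kappa-\delta)<p$. Let $\pi_\nu x$ be $x$ rounded down,
coordinatewise, to the lattice $2^{-\nu}\bbZ^e$. For $z$ in this lattice put
$G_{\nu,z}(y)=F(z,y)-F(\pi_{\nu-1}z,y)$ if $\nu\geq1$, and $G_{0,z}(y)=F(z,y)$.
By (\ref{2.1}), $|G_{\nu,z}(y)|\leq C2^{-\nu\kappa}\jp z^\iota\jp y^\iota$.
Since $F$ is continuous and $\pi_{\nu-1}\pi_\nu=\pi_{\nu-1}$, telescoping gives
$F(x,y)=\sum_{\nu,z}f_{\nu,z}(x)g_{\nu,z}(y)$ with
\[
f_{\nu,z}(x)=2^{-\nu\delta}\jp z^{\iota+1}\bbI_{\{\pi_\nu x=z\}},\qquad
g_{\nu,z}=2^{\nu\delta}\jp z^{-\iota-1}G_{\nu,z}.
\]
For each $\nu$ only one $f_{\nu,z}(x)$ is nonzero, which gives the first bound.
The second holds with $c_{\nu,z}=C2^{-\nu(\kappa-\delta)}\jp z^{-1}$. As $p>e$,
\[
\sum_{\nu,z}c_{\nu,z}^p\leq C\sum_{\nu\geq0}2^{\nu(e-p(\kappa-\delta))}\leq C.
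\qedhere
\]
\end{proof}

\begin{lemma}\label{lem3.2}
Let $U$ and $W$ be admissible and measurable with respect to $\cG$ and $\cH$,
respectively. Put $\bar H(x)=EH(x,W)$. Then
\[
\|E(H(U,W)|\cG)-\bar H(U)\|_{b/k}\leq C\varpi_{q,p}(\cG,\cH).
\]
\end{lemma}

\begin{proof}
The series $\sum_if_i(U)g_i(W)$ is dominated by
$C\jp U^{k(\iota+1)}\jp W^{k\iota}$, a $\cG$-measurable factor times an
integrable one. Hence, with $\eta_i=E(g_i(W)|\cG)-Eg_i(W)$,
\[
|E(H(U,W)|\cG)-\bar H(U)|=\Big|\sum_if_i(U)\eta_i\Big|
\leq C\jp U^{k(\iota+1)}\sup_i|\eta_i|.
\]
Since $kq\iota\leq\theta$ we have $\|g_i(W)\|_q\leq Cc_i$, and so
\[
E\sup_i|\eta_i|^p\leq\sum_i\|\eta_i\|_p^p\leq C\varpi_{q,p}(\cG,\cH)^p.
\]
Now apply H\"older's inequality, noting that $k(\iota+1)/m+1/p\leq k/b$.
\end{proof}

Set $E_0=E$ and, for $t\geq1$, $E_t=E(\,\cdot\,|\cF_{-\infty,t})$ and
$\Delta_t=E_t-E_{t-1}$.

\begin{lemma}\label{lem3.3}
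{\rm(i)} For all $t\geq1$ we have
$\|\Delta_tH(X(A))\|_{b/k}\leq C\tau(\dist(t,A))$.

{\rm(ii)} Let $A=B_1\cup\dots\cup B_w$ with $\min B_i-\max B_{i-1}\geq r>0$ for
$i\geq2$, and let $X^{(1)},\dots,X^{(w)}$ be independent copies of $X$. Then
\[
|EH(X(A))-EH(X^{(1)}(B_1),\dots,X^{(w)}(B_w))|\leq C\tau(r).
\]
\end{lemma}

\begin{proof}
In (i) put $r=\dist(t,A)$. Both left hand sides are at most $C$ by (\ref{hol}),
so it suffices to bound them by $C(\varpi_{q,p}(j)+\beta(q,j)^\delta)$ for each
$1\leq j\leq r/3$. By (\ref{hol}) we may replace $X$ by $X_j$, also in the
copies, at the cost $C\beta(q,j)^\delta$.

(i) Let $U$ and $W$ consist of the $X_j(a)$, $a\in A$, with $a<t$ and $a>t$,
respectively. Then $U$ is $\cF_{-\infty,t-1}$-measurable (and empty if $t=1$),
while $W$ is $\cF_{t+j,\infty}$-measurable. Thus $\Delta_t\bar H(U)=0$ and
\[
\Delta_tH(U,W)=\Delta_t\big(E_tH(U,W)-\bar H(U)\big).
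\]
By Lemma \ref{lem3.2} the norm of this is at most $C\varpi_{q,p}(j)$.

(ii) Realize the copies on the factors of $\Omega^w$, with $X^{(1)}=X$. Replace
$X_j(B_i)$ by $X_j^{(i)}(B_i)$ successively for $i=w,w-1,\dots,2$. At step $i$
put $t=\max B_{i-1}+j$ and
\[
U=X_j(B_1\cup\dots\cup B_{i-1}),\qquad
W=\big(X_j(B_i),X_j^{(i+1)}(B_{i+1}),\dots,X_j^{(w)}(B_w)\big).
\]
This step changes $EH(U,W)$ into $E\bar H(U)$. Apply Lemma \ref{lem3.2} with
$\cG=\cF_{-\infty,t}$ and with $\cH$ generated by $\cF_{t+j,\infty}$ and the
factors $2,\dots,w$. Integrating out these factors is a contraction in $L^q$,
so $\varpi_{q,p}(\cG,\cH)\leq\varpi_{q,p}(j)$. Hence each of the fewer than
$2\ell$ steps costs at most $C\varpi_{q,p}(j)$.
\end{proof}

We record two consequences. Since $F$ is centered, (ii) with one-point sets
$B_i$ gives
\begin{equation}\label{mean}
|EY_n|\leq C\tau(n).
\end{equation}
Next, by (\ref{hol}), $Y_n$ is the $L^b$ limit of $F(X_j(A_n))$ as $j\to\infty$.
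So it is a.s. measurable with respect to $\bigvee_t\cF_{-\infty,t}$, and
$E_tY_n\to Y_n$ in $L^b$. Put
\[
Q_{n,n'}=\sum_{t\geq1}\Delta_tY_n\,\Delta_tY_{n'}.
\]
Then $EQ_{n,n'}=\Cov(Y_n,Y_{n'})$ by orthogonality of martingale differences.
For each $t$, one of $d_n(t)$ and $d_{n'}(t)$ is at least $\rho(n,n')/2$. Thus
(i), (\ref{count}) and (\ref{tau}) yield
\begin{equation}\label{cov}
|\Cov(Y_n,Y_{n'})|\leq\|Q_{n,n'}\|_{b/2}
\leq C\sum_t\tau(d_n(t))\tau(d_{n'}(t))\leq C\tau(\rho(n,n')/2).
\end{equation}

\section{Limiting variance}\label{sec4}

Here we prove Theorem \ref{thmV}. The bound on $ES_N$ follows from (\ref{mean}).
Put $L=2\ell^2$ and write $M=\max(n,n')$. For coprime $1\leq i,j\leq\ell$ and
$u\in\bbZ$ consider the ray
\[
R_{ij}(u)=\{(n,n')\in\bbN^2:\ in-jn'=u,\ M>L|u|\}.
\]
Let $\Gamma_{ij}(u)$ be the expectation of
$F(x_1,\dots,x_\ell)F(y_1,\dots,y_\ell)$ when the pairs $(x_{hi},y_{hj})$,
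$1\leq h\leq\ell/\max(i,j)$, have the laws $\mu_{hu}$, each remaining variable
has the law $\mu$, and all these pairs and remaining variables are independent.

Suppose that $(n,n')\in R_{ij}(u)$. If $0\leq i',j'\leq\ell$ and $ij'\neq i'j$,
then solving for $n$ and $n'$ gives $M\leq\ell(|u|+|i'n-j'n'|)$, whence
\[
|i'n-j'n'|>M/(2\ell).
\]
In particular the rays are disjoint, and $n,n'>M/(2\ell)$. On the other hand,
$|hin-hjn'|=h|u|<M/(2\ell)$ for $h\leq\ell$. Therefore $\rho(n,n')=|u|$, and
$A_n\cup A_{n'}$ consists of the sets $\{hin,hjn'\}$, $h\leq\ell/\max(i,j)$, and
of single points, separated by gaps longer than $M/(2\ell)$. By Lemma
\ref{lem3.3}(ii) and (\ref{mean}),
\[
|\Cov(Y_n,Y_{n'})-\Gamma_{ij}(u)|\leq C\tau(M/(2\ell)).
\]
Letting $M\to\infty$ along the ray and using (\ref{cov}), we get
$|\Gamma_{ij}(u)|\leq C\tau(|u|/2)$. So
\begin{equation}\label{4.1}
\sum_{u\in\bbZ}(1+|u|)|\Gamma_{ij}(u)|\leq C.
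\end{equation}

The minimum defining $\rho(n,n')$ is attained at a coprime pair $(i,j)$. Hence,
if $(n,n')$ lies on no ray, then $\rho(n,n')\geq M/L$ and (\ref{cov}) gives
$|\Cov(Y_n,Y_{n'})|\leq C\tau(M/(2L))$. Define $\Gamma(n,n')$ to be
$\Gamma_{ij}(u)$ on $R_{ij}(u)$ and $0$ off the rays. There are $2M-1$ pairs
with a given $M$, so by (\ref{tau}),
\begin{equation}\label{4.2}
\sum_{n,n'\geq1}|\Cov(Y_n,Y_{n'})-\Gamma(n,n')|\leq C.
\end{equation}

The ray $R_{ij}(u)$ has $N/\max(i,j)+O(1+|u|)$ points in $[1,N]^2$. Indeed, if
$j\geq i$, say, its points are determined by $n$, which lies in one residue
class modulo $j$, and every $n$ of this class with $L|u|<n\leq N-|u|$ gives a
point in $[1,N]^2$. Also, $EZ_n=0$ and $EZ_nZ_{n'}=\Gamma_{11}(n-n')$, so that
$\Var\Sigma_N=\sum_{|u|<N}(N-|u|)\Gamma_{11}(u)$. Now (\ref{4.1}) and
(\ref{4.2}) give (\ref{2.4}) with
\[
\sigma^2=\sum_{i,j\text{ coprime}}\ \sum_{u\in\bbZ}
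\frac{\Gamma_{ij}(u)}{\max(i,j)}\leq C,\qquad
s^2=\sum_{u\in\bbZ}\Gamma_{11}(u)\leq C.
\]

To compare $\sigma$ and $s$, observe that if $LN<n,n'\leq(L+1)N$ then
$(n,n')\in R_{11}(n-n')$. So (\ref{4.2}) gives
$|\Var(S_{(L+1)N}-S_{LN})-\Var\Sigma_N|\leq C$. Use the triangle inequality for
standard deviations, divide by $\sqrt N$ and let $N\to\infty$ to obtain
\[
(\sqrt{L+1}-\sqrt L)\,\sigma\leq s\leq(\sqrt{L+1}+\sqrt L)\,\sigma.
\]
The two coefficients are reciprocal and the larger is at most $4\ell$.

It remains to check the coboundary condition, for which we recall the classical
argument (cf. \cite{Bro}). If $Z_n=V_{n+1}-V_n$ then $\Var\Sigma_N$ is clearly
bounded. Conversely, suppose that it is bounded. The map $Z_n\mapsto Z_{n+1}$
extends to an isometry $T$ of the closed span of the $Z_n$ in $L^2$. The
averages $G_N=N^{-1}\sum_{n=0}^{N-1}(Z_0+\dots+Z_n)$ are bounded in $L^2$, and
$G_N-TG_N=Z_0-\Sigma_N/N\to Z_0$. A weak limit point $G$ of the $G_N$ satisfies
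$G-TG=Z_0$, and we can take $V_n=-T^nG$. \qed

\section{Convergence estimates}\label{sec5}

\subsection{The martingale}

We use the inequality of Heyde and Brown \cite{HB} in the following form (see
also Theorem 1.1 of \cite{Mo2} with $p=2$). If $D_1,\dots,D_T$ are martingale
differences in $L^4$, $v^2=\sum_tED_t^2>0$ and
$V=\sum_tE(D_t^2|D_1,\dots,D_{t-1})$, then
\begin{equation}\label{HB}
d_K\Big(\cL\Big(\sum_tD_t\Big),\cN(0,v^2)\Big)
\leq C_0v^{-4/5}\Big(\sum_tED_t^4+\Var V\Big)^{1/5},
\end{equation}
where $C_0$ is an absolute constant. The terms of $\sum_tD_t^2-V$ are centered
and orthogonal, so $\Var V\leq2\Var(\sum_tD_t^2)+2\sum_tED_t^4$. Thus, with
another $C_0$, we may replace $V$ by $\sum_tD_t^2$ in (\ref{HB}). Letting
$T\to\infty$ extends this version to infinite sequences with
$\sum_t\|D_t\|_4^2<\infty$, since then $\sum_tD_t$ and $\sum_tD_t^2$ converge
in $L^2$.

From now on $b\geq4$. Fix $N$ and put
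\[
D_t=\Delta_tS_N,\qquad Q=\sum_{t\geq1}D_t^2=\sum_{n,n'\leq N}Q_{n,n'}.
\]
Then $\sum_tD_t=S_N-ES_N$ and $v^2=\Var S_N$.

\subsection{Quadratic variation estimates}

\begin{proposition}\label{prop}
We have $\sum_t\|D_t\|_4^2+\sum_tED_t^4+\Var Q\leq CN$.
\end{proposition}

\begin{proof}
Write $Y=Y_n$ and $Y'=Y_{n'}$. We have the product rule
\[
E_tY\,E_tY'-E_{t-1}Y\,E_{t-1}Y'=\Delta_tY\,\Delta_tY'+I_t,
\]
where $I_t=(E_{t-1}Y)\Delta_tY'+(E_{t-1}Y')\Delta_tY$ is a martingale
difference. Summation over $t$ gives $YY'-EY\,EY'=Q_{n,n'}+\sum_tI_t$ in $L^1$.
Applying $\Delta_t$ we obtain
\begin{equation}\label{key}
\Delta_tQ_{n,n'}=\Delta_t(YY')-(E_{t-1}Y)\Delta_tY'-(E_{t-1}Y')\Delta_tY.
\end{equation}
Apply Lemma \ref{lem3.3}(i) with $k=2$ to the first term on the right and with
$k=1$ to the other two. As $\|Y\|_4,\|Y'\|_4\leq C$, the $L^2$ norm of
(\ref{key}) is at most $C(\tau(d_n(t))+\tau(d_{n'}(t)))$. By (\ref{cov}) it is
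also at most $2\|Q_{n,n'}\|_2\leq C\tau(\rho(n,n')/2)$. Using the smaller of
the two bounds, the symmetry in $n,n'$ and (\ref{count}), we get
\[
\|\Delta_tQ\|_2\leq C\sum_{n,n'\leq N}
\min\{\tau(d_n(t)),\tau(\rho(n,n')/2)\}\leq Ce_t,
\]
where
\[
e_t=\sum_{n\leq N}\psi(d_n(t)),\qquad
\psi(r)=\sum_{u=0}^\infty\min\{\tau(r),\tau(u/2)\}.
\]
Since $\psi\geq\tau$, Lemma \ref{lem3.3}(i) also gives $\|D_t\|_4\leq Ce_t$. By
(\ref{tau}),
\[
\sum_{r\geq0}\psi(r)\leq\sum_{r,u\geq0}\tau(\max(r,u)/2)
=\sum_{r\geq0}(2r+1)\tau(r/2)\leq C.
\]
So (\ref{count}) yields $e_t\leq C$ and $\sum_te_t\leq CN$. Finally,
$\Var Q=\sum_t\|\Delta_tQ\|_2^2$, and therefore the sum in the proposition is at
most $C\sum_t(e_t^2+e_t^4)\leq CN$.
\end{proof}

\subsection{Proof of Theorem \ref{thmBE}}

By (\ref{HB}) and Proposition \ref{prop}, whenever $v^2=\Var S_N>0$,
\begin{equation}\label{self}
d_K(\cL(S_N),\cN(ES_N,v^2))\leq C(N/v^4)^{1/5}.
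\end{equation}
Put $\varepsilon=\sigma^{-4}N^{-1}$. By (\ref{2.4}) and $\sigma\leq C$, there is
a constant $C_1\geq1$ of the same kind as $C$ such that
\[
\Big|\frac{v^2}{N\sigma^2}-1\Big|\leq C_1\varepsilon,\qquad
\frac{|ES_N|}{\sigma\sqrt N}\leq C_1\varepsilon^{1/2}.
\]
If $C_1\varepsilon>1/2$, the theorem holds because $d_K\leq1$. Otherwise
$v^2\geq N\sigma^2/2$, so the right hand side of (\ref{self}) is at most
$C\varepsilon^{1/5}$, and the last display gives
\[
d_K(\cN(ES_N,v^2),\cN(0,N\sigma^2))\leq C\varepsilon^{1/2}
\leq C\varepsilon^{1/5}.
\]
Add the two bounds and rescale by $\sqrt N$. \qed

\section{Concluding remarks}\label{sec6}

The proof of (\ref{self}) uses the times $n,2n,\dots,\ell n$ only through
(\ref{count}). This count remains true for $A_n=\{q_1(n),\dots,q_\ell(n)\}$ with
arbitrary injective maps $q_i:\bbN\to\bbN$. So (\ref{self}) holds, with the same
proof, for the sums $\sum_{n\leq N}F(X(q_1(n)),\dots,X(q_\ell(n)))$. We have not
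considered the limiting variance of these sums, nor the continuous time
extensions in Section 6 of \cite{HK}.

We do not claim that the exponent $1/5$ is optimal. It is what (\ref{HB}) gives
from bounds of order $N$, and better rates are known under the stronger
hypotheses of \cite{Ha} and \cite{Book}.

\end{document}
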